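\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}[1][]{\par\medskip\noindent{\bf Proof#1.\ }}{\hfill\rule{1.5ex}{1.5ex}\par\medskip}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Typ}{\mathcal{T}_{n,p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Braess's paradox for half of the edges of a random graph\\ and Gaussianity of eigenvectors}
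\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adding an edge to a graph can decrease the spectral gap of its normalized Laplacian, and removing an edge can increase it. We determine how often this happens in $G(n,p)$. Each of the two effects occurs for a proportion $1/2+o(1)$ of the possible choices, for every $p$ from the connectivity threshold up to $1-2.59\log(n)/n$. This proves a conjecture of F.~Chung with the optimal constant. Previously only lower bounds were known, for added edges and in dense graphs. The main ingredient is a new delocalization theorem: throughout this range, the entries of every nontrivial eigenvector have, after rescaling, an approximately Gaussian empirical distribution.
\end{abstract}

\section{Introduction}

The spectral gap of the normalized Laplacian measures how quickly a random walk on a graph forgets its starting point. It is not monotone in the edge set: a new edge may slow the walk down. This is a spectral counterpart of Braess's paradox~\cite{Braess}, in which a new road makes traffic worse.

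Eldan, R\'acz and Schramm~\cite{ERS} showed that the paradox is common in dense Erd\H{o}s--R\'enyi graphs. The first aim of this paper is to find its exact frequency, both for added and for removed edges, down to the density at which the graph becomes connected. The answer depends on the signs and the relative sizes of the entries of the second eigenvector. Our second aim is to describe the distribution of these entries.

\subsection{Chung's conjecture and the main result}

Let $G=(V,E)$ be a graph on $n$ vertices with adjacency matrix $A$ and diagonal degree matrix $D$. Its normalized Laplacian is $\nL_G=D^{-1/2}(D-A)D^{-1/2}$, with zero rows at isolated vertices. The \emph{spectral gap} is the second smallest eigenvalue $\lambda_2(\nL_G)$. It vanishes exactly when $G$ is disconnected.

Let $r_+(G)$ and $r_-(G)$ be the proportions of edges whose removal strictly increases, respectively strictly decreases, the gap. Let $a_+(G)$ and $a_-(G)$ be the proportions of nonedges whose addition does so. (A proportion of an empty set is $0$.) The paradoxical cases are counted by $r_+$ and $a_-$. The following conjecture is recorded in~\cite{ERS}.

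\begin{conjecture}[Chung, 2014]\label{conj}
For each fixed $p\in(0,1)$ there is $c>0$ such that $r_+(G(n,p))\ge c$ with probability tending to $1$.
\end{conjecture}

For fixed $p$, the main theorem of~\cite{ERS} is that $a_-(G(n,p))\ge 1/8-o(1)$ asymptotically almost surely (a.a.s.). The authors note that their proof allows $p=n^{-\eps}$ for a small $\eps$. They also deduce a weak form of Conjecture~\ref{conj}, with positive probability and along a subsequence. Rudelson~\cite{Rud} improved the bound for fixed $p$ to $a_-\ge 1/2-O(n^{-c})$, using the no-gaps delocalization theorem of Rudelson and Vershynin~\cite{RV}. We know of no matching upper bound. Conjecture~\ref{conj} is still stated as a conjecture in the recent paper of Bodirsky, Ciardo and Kang~\cite{BCK}, which treats the analogous problem for Kemeny's constant.

Put $b_*=1/(\log 4-1)=2.588\ldots$. We work in the range
\begin{equation}\label{eq:range}
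\log n-\log\log n\ \le\ np\ \le\ n-b_*\log n .
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. Let $p$ satisfy~\eqref{eq:range} and let $G\sim G(n,p)$. If $Y$ is any one of $a_-(G)$, $a_+(G)$, $r_-(G)$, $r_+(G)$, then
\[
\E\,\Bigl|\,Y-\tfrac12\,\one\{G\text{ is connected}\}\Bigr|\ \le\ C\,\bigl(np(1-p)\bigr)^{-c}.
\]
\end{theorem}

A disconnected graph has $a_-=r_+=0$, and $G(n,p)$ is a.a.s.\ connected if and only if $np-\log n\to\infty$. Hence we obtain the following.

\begin{corollary}
Suppose that $p\le 1-b_*\log(n)/n$. Then each of $r_+(G(n,p))$ and $a_-(G(n,p))$ converges to $1/2$ in probability if and only if $np-\log n\to\infty$. For fixed $p\in(0,1)$, both are a.a.s.\ equal to $1/2+O(n^{-c'})$, with an absolute constant $c'>0$. In particular, Conjecture~\ref{conj} holds for every $c<1/2$ and for no $c>1/2$.
\end{corollary}

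\begin{remark}
In~\cite{ERS}, $r_+$ is defined as $1-r_-$, so that ties are included. By Theorem~\ref{thm:main}, ties are negligible when $G(n,p)$ is connected, so the results hold with that definition too in the connected regime.
\end{remark}

\begin{remark}
Some restriction near $p=1$ is necessary. If $n^{-2}\ll 1-p\ll n^{-3/2}$, the complement of $G$ is a.a.s.\ a matching with at least two edges. The gap then equals $1$ before and after any edge is added, so $a_-=0$. We do not determine the behavior between this regime and~\eqref{eq:range}. The constant $b_*$ marks the point below which the complement of $G$ acquires outlying eigenvalues~\cite{ADK,TY}.
\end{remark}

\subsection{Gaussianity of eigenvectors}

The lower bounds in~\cite{ERS,Rud} rest on showing that many entries of the second eigenvector have comparable size. To identify the limit we also need to know that half of them are positive.

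For the adjacency matrix, Huang and Rudelson~\cite{HR} proved such a balance of signs for bulk eigenvectors when $p\ge n^{-c}$, and for edge eigenvectors when $p$ is fixed. Asymptotic normality of the entries is known for $np\ge n^{\eps}$, by work of Bourgade, Huang and Yau~\cite{BHY} in the bulk and of He, Huang and Wang~\cite{HHW} at the edge. These results use local spectral laws. Closer in spirit to our argument is the theorem of Backhausz and Szegedy~\cite{BS} that all approximate eigenvectors of a random regular graph are close to Gaussian. There the variance is allowed to be zero, and in that case nothing follows about signs.

The next theorem chooses a scale for each eigenvector and obtains a nondegenerate Gaussian at that scale. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:gauss}
Let $p$ satisfy~\eqref{eq:range}, let $s=\sqrt{np(1-p)}$, and let $G\sim G(n,p)$. With probability $1-O(s^{-1/2})$ the following holds. If $G$ is connected, then for every eigenvector $f$ of $\nL_G$ with nonzero eigenvalue there is $\sigma>0$ such that
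\begin{equation}\label{eq:gauss}
\sup_{t\in\R}\ \Bigl|\frac1n\#\{i: f(i)\le t\sigma\}-\Phi(t)\Bigr|\ \le\ 2s^{-1/4000}.
\end{equation}
\end{theorem}

In particular, every such eigenvector has $(1/2+o(1))n$ entries of each sign.

\begin{remark}
We do not claim that $\sigma$ is of order $\|f\|/\sqrt n$. The theorem allows most of the $\ell_2$ mass to sit on a few vertices, and this does no harm in our application. No attempt was made to optimize the exponents.
\end{remark}

\subsection{Approach}

\subsubsection{Changing one edge}

As in~\cite{ERS}, we use the second eigenvector $f$ as a test vector in the modified graph. Suppose that $|f(u)|$ and $|f(v)|$ are comparable. Then adding $\{u,v\}$ decreases the gap if the two signs agree, and removing $\{u,v\}$ decreases the gap if they differ. Theorem~\ref{thm:gauss} therefore gives $a_-\ge1/2-o(1)$ and $r_-\ge 1/2-o(1)$.

A test vector can never show that the gap increases. However, adding a random edge and removing a random edge are inverse operations, so $\E a_-$ is close to $\E r_+\le 1-\E r_-$. This forces both lower bounds to be tight. No estimate on the spacing of eigenvalues is needed.

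\subsubsection{Gaussianity}

Let $S$ be a small set containing the largest entries of an eigenvector, and let $B$ be its complement. The restriction of the eigenvector to $B$ solves the eigenvalue equation on $B$, up to an error in a low-dimensional subspace determined by the edges between $B$ and $S$. That subspace is independent of the edges inside $B$. (Block decompositions of this kind are also used in~\cite{ERS,RV}.)

For a Gaussian matrix, rotation invariance shows that all such approximate solutions have Gaussian entries, provided the eigenvalue lies in the support of the semicircle law. The failure probability is exponentially small. We transfer this statement to Bernoulli matrices, \emph{with its exponential rate}, by Lindeberg's method applied to a smoothed minimum. For earlier uses of this device see Chatterjee~\cite{Cha}, and for sparse graphs Dembo, Montanari and Sen~\cite{DMS}. The exponential rate pays for a union bound over $S$.

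The transfer needs the restricted vector to be fairly flat. We get this from a Vapnik--Chervonenkis argument, in the manner of the small ball method of Koltchinskii and Mendelson~\cite{KM}. Finally, we must show that the nontrivial eigenvalues stay within the semicircle, even at the connectivity threshold. The correct order of magnitude is known~\cite{HKP}, but we need the sharp constant, which we prove in Appendix~\ref{app:typical}.

\subsection{Further notation}

Throughout, $p$ satisfies~\eqref{eq:range}, and
\[
q=1-p,\qquad d=np,\qquad s=\sqrt{npq},\qquad H=\frac{A-\E A}{s}.
\]
Thus $A=sH+p(\one\one^T-I)$, where $\one$ is the all-ones vector. Note that $(1-o(1))\log n\le s^2\le n/4$ and $s^2\le\min(np,nq)$. The letters $c,C$ and the constants in $O(\cdot)$ are absolute, and $c,C$ may change from line to line. We assume that $n$, and hence $s$, exceeds a large absolute constant.

We write $d_i$ for the degree of $i$, $\vol(G)=\sum_i d_i$, and $e(S)$ for the number of edges inside $S$. Subvectors and submatrices are denoted by $x_S$ and $M_{BS}$, and $\|\cdot\|$ is the Euclidean or operator norm. For connected $G$, let $1=\mu_1>\mu_2\ge\dots\ge\mu_n$ be the eigenvalues of $D^{-1}A$. A vector $f$ is an eigenvector of $\nL_G$ with eigenvalue $1-\mu$ exactly when $g=D^{-1/2}f$ satisfies $Ag=\mu Dg$.

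\section{Preliminaries: typical graphs}

\begin{definition}\label{def:typical}
Let $V_0=\{i:|d_i-d|\le s^{7/4}\}$. We call $G$ \emph{typical}, and write $G\in\Typ$, if it has the following properties.
\begin{enumerate}
\item\label{p:deg} $|V\setminus V_0|\le n/s$.
\item\label{p:disc} $\bigl|e(S)-p\binom{|S|}{2}\bigr|\le 2sn$ for every $S\subseteq V$.
\item\label{p:norm} $\|H_{V_0V_0}\|\le3$.
\item\label{p:edge} If $G$ is connected, then $|\mu_j|\le(2+s^{-1/11})\,s/d$ for all $j\ge2$.
\item\label{p:supp} If $G$ is connected, then every eigenvector of $\nL_G$ has at least $c_0n$ nonzero entries. Here $c_0>0$ is an absolute constant.
\end{enumerate}
\end{definition}

Since $d\ge s^2$, we have $d_i/d=1+O(s^{-1/4})$ for $i\in V_0$.

\begin{theorem}\label{thm:typical}
$\P(G(n,p)\in\Typ)=1-O(s^{-1/2})$.
\end{theorem}

The proof is in Appendix~\ref{app:typical}.

\section{From Gaussian eigenvectors to the spectral gap}

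In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:gauss}. Put $\eps=s^{-1/4000}$. The deterministic part of the argument is the following.

\begin{proposition}\label{prop:lower}
Let $G\in\Typ$ be connected, and suppose that an eigenvector $f$ for $\lambda_2(\nL_G)$ satisfies~\eqref{eq:gauss}. Then $a_-(G)\ge1/2-O(\eps)$ and $r_-(G)\ge1/2-O(\eps)$.
\end{proposition}

\begin{proof}[ of Theorem~\ref{thm:main}]
Let $\chi$ be the indicator that $G$ is connected, and write $(y)_+=\max(y,0)$. By Proposition~\ref{prop:lower} and Theorems~\ref{thm:gauss} and~\ref{thm:typical},
\begin{equation}\label{eq:onesided}
\E(\chi/2-a_-)_+=O(\eps),\qquad \E(\chi/2-r_-)_+=O(\eps).
\end{equation}
Removing an edge from a disconnected graph leaves the gap at zero, so $r_++r_-\le\chi$. Hence also
\begin{equation}\label{eq:rplus}
\E(r_+-\chi/2)_+=O(\eps).
\end{equation}

Let $M=\binom n2$. For any function $F$ of a graph and one of its edges,
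\begin{equation}\label{eq:exchange}
\frac1{qM}\,\E\sum_{e\notin E}F(G+e,e)=\frac1{pM}\,\E\sum_{e\in E}F(G,e).
\end{equation}
Indeed, both sides equal the average of $\E F(G\cup\{e\},e)$ over all pairs $e$. The ratios $|E|/(pM)$ and $(M-|E|)/(qM)$ have mean $1$ and variance $O(s^{-2})$. Taking for $F(G,e)$ the indicator that $G-e$ has a larger gap than $G$, or a smaller one, we get
\begin{equation}\label{eq:means}
\E a_-=\E r_++O(1/s),\qquad \E a_+=\E r_-+O(1/s).
\end{equation}

By~\eqref{eq:onesided}, $\E(a_--\chi/2)\ge-O(\eps)$. By~\eqref{eq:rplus}, $\E(r_+-\chi/2)\le O(\eps)$. These two means differ by $O(1/s)$, so both are $O(\eps)$ in absolute value. A bound on the mean together with a one-sided bound gives an $L^1$ bound. Thus
\[
\E|a_--\chi/2|=O(\eps),\qquad \E|r_+-\chi/2|=O(\eps).
\]
The claim for $r_-$ follows from~\eqref{eq:onesided} and $r_--\chi/2\le\chi/2-r_+$.

For $a_+$, apply~\eqref{eq:exchange} to the indicator that $G$ is connected and $G-e$ is not. A graph has fewer than $n$ bridges, so $\E[(1-\chi)a_+]=O(1/s)$. Since
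\[
a_+-\chi/2\le(\chi/2-a_-)+(1-\chi)a_+,
\]
we have $\E(a_+-\chi/2)_+=O(\eps)$. The mean of $a_+-\chi/2$ is $O(\eps)$ in absolute value by~\eqref{eq:means}, and the proof is complete.
\end{proof}

Proposition~\ref{prop:lower} uses the following variant of~\cite[Lemma~1]{ERS}. It covers removals as well, and it does not depend on the normalization of the eigenvector.

\begin{lemma}\label{lem:edge}
Let $G$ be a connected graph on at least three vertices, let $\mu=\mu_2$, and let $Ag=\mu Dg$. Let $G'$ be obtained from $G$ by adding the edge $\{u,v\}$, in which case set $\tau=1$, or by removing it, in which case set $\tau=-1$. If
\begin{equation}\label{eq:test}
2\tau\,g(u)g(v)>\Bigl(|\mu|+\frac4{\vol(G')}\Bigr)\bigl(g(u)^2+g(v)^2\bigr),
\end{equation}
then $\lambda_2(\nL_{G'})<\lambda_2(\nL_G)$.
\end{lemma}

\begin{proof}
We may assume that $G'$ is connected. Consider the form $Q(x,y)=x^T(A_{G'}-\mu D_{G'})y$. Since $(A-\mu D)g=0$,
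\begin{align*}
Q(\one,\one)&=(1-\mu)\vol(G'),\\
Q(\one,g)&=\tau(1-\mu)\bigl(g(u)+g(v)\bigr),\\
Q(g,g)&=\tau\bigl(2g(u)g(v)-\mu g(u)^2-\mu g(v)^2\bigr).
\end{align*}
As $0<1-\mu\le2$, the inequality~\eqref{eq:test} gives $Q(g,g)>Q(\one,g)^2/Q(\one,\one)$. So $Q$ is positive definite on a two-dimensional space, and $\mu_2(G')>\mu$ by the Courant--Fischer theorem.
\end{proof}

\begin{proof}[ of Proposition~\ref{prop:lower}]
Let $g=D^{-1/2}f$ and
\[
I_\pm=\{i\in V_0:\ \eps<\pm f(i)/\sigma\le1/\eps\}.
\]
By~\eqref{eq:gauss} and Property~\ref{p:deg}, $|I_\pm|\ge(1/2-O(\eps))n$. For $u,v\in I_+\cup I_-$ the ratio $|g(u)/g(v)|$ lies in $[\eps^2/2,\,2/\eps^2]$, so
\[
2|g(u)g(v)|\ge\tfrac12\eps^2\bigl(g(u)^2+g(v)^2\bigr).
\]
By Property~\ref{p:edge}, $|\mu_2|+4/\vol(G')=O(1/s)$, which is less than $\eps^2/2$. By Lemma~\ref{lem:edge}, the gap decreases when we add any nonedge inside $I_+$ or inside $I_-$, and when we remove any edge between $I_+$ and $I_-$.

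By Property~\ref{p:disc}, there are at least $(1/4-O(\eps))qn^2-O(sn)$ such nonedges, out of at most $qn^2/2+2sn$. Applying the same property to $I_+$, $I_-$ and their union, there are at least $(1/4-O(\eps))pn^2-O(sn)$ such edges, out of at most $pn^2/2+2sn$. Since $sn\le\min(p,q)\,n^2/s$, the proposition follows.
\end{proof}

\section{Gaussianity of the eigenvectors}

In this section we prove Theorem~\ref{thm:gauss}. We begin with a small ball estimate. We then treat approximate eigenvectors of a Gaussian matrix, pass to Bernoulli matrices, and finally return to the normalized Laplacian. The parameters are
\[
\eta=s^{-1/50},\qquad \delta=\eta^7,
\]
and $N$ always denotes an integer with $n/2\le N\le n$. In particular $N\ge s^2=\eta^{-100}$.

\subsection{A uniform small ball estimate}

We use two known results. The first is a Littlewood--Offord bound~\cite[Lemma~2]{ERS}. If the $\xi_j$ are independent Bernoulli$(p)$ variables and at least $m$ of the numbers $y_j$ satisfy $|y_j|\ge1$, then
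\begin{equation}\label{eq:LO}
\P\Bigl(\Bigl|\sum_j\xi_jy_j-a\Bigr|\le r\Bigr)\le\frac{Cr}{\sqrt{mpq}}\qquad\text{for all }a\in\R,\ r\ge1 .
\end{equation}

The second is the Vapnik--Chervonenkis inequality~\cite[Theorem~12.5]{DGL}. Suppose that a class of sets cuts out at most $\Gamma$ subsets from any $N$ points. Then, outside an event of probability $8\Gamma e^{-Nu^2/32}$, the empirical measure of $N$ i.i.d.\ samples is within $u$ of the true measure on every set of the class.

\begin{lemma}\label{lem:smallball}
With probability at least $1-e^{-cn}$ the following holds. For every $S\subseteq V$ with $|S|\le2\delta n$, every $y\in\R^S$ with at least $\delta n$ entries of modulus at least $1$, and every $a\in\R$,
\[
\|A_{BS}\,y-a\one\|\ge c\,s\sqrt{\delta n},\qquad\text{where }B=V\setminus S .
\]
\end{lemma}

\begin{proof}
Fix $S$, and put $k=|S|$ and $N=n-k$. The $N$ rows of $A_{BS}$ are i.i.d. Let $r=c_1s\sqrt\delta$, where $c_1$ is a small absolute constant; note that $r\ge1$. By~\eqref{eq:LO}, for every admissible $y$ and every $a$, a row lies in the slab $\{z:|\langle z,y\rangle-a|\le r\}$ with probability at most $1/4$.

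Half-spaces in $\R^k$ have VC dimension $k+1$, and a slab is the intersection of two half-spaces. By Sauer's lemma we may take $\Gamma=(eN/(k+1))^{2(k+1)}$. So, outside an event of probability $8\Gamma e^{-N/512}$, none of these slabs contains more than half of the rows. In that case $\|A_{BS}y-a\one\|\ge r\sqrt{N/2}$. Both $\Gamma$ and the number of sets $S$ are at most $\exp(C\delta\log(1/\delta)n)$, so a union bound finishes the proof.
\end{proof}

\subsection{Approximate eigenvectors}

For $x\in\R^N$ let
\[
\Delta(x)=\int_\R\Bigl|\frac1N\#\{i:x_i\le t\}-\Phi(t)\Bigr|\,dt .
\]
This is the Wasserstein-$1$ distance from the empirical distribution of $x$ to the standard Gaussian. Therefore $|\Delta(x)-\Delta(y)|\le\|x-y\|/\sqrt N$. Since $\Phi'\le1/2$, the supremum of the integrand is at most $\sqrt{\Delta(x)}$.

Let $\mathbb S$ be the sphere of radius $\sqrt N$ in $\R^N$. If $x$ is uniform on $\mathbb S$, then comparison with a standard Gaussian vector gives $\E\Delta(x)=O(N^{-1/2})$. By concentration of measure on the sphere,
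\begin{equation}\label{eq:levy}
\P(\Delta(x)>u)\le2e^{-cu^2N}\qquad\text{for }u\ge CN^{-1/2}.
\end{equation}

\subsubsection{The Gaussian orthogonal ensemble}

Let $W$ be an $N\times N$ symmetric matrix whose entries on and above the diagonal are independent centered Gaussians, of variance $1/N$ off the diagonal and $2/N$ on it.

\begin{lemma}\label{lem:goe}
Fix $\lambda\in[-2,2]$ and a subspace $\cU\subseteq\R^N$ of dimension at most $\eta N$. With probability at least $1-e^{-\eta N}$, every $x\in\mathbb S$ with $\dist((\lambda-W)x,\cU)\le\eta\sqrt N$ satisfies $\Delta(x)\le\eta^{1/40}$.
\end{lemma}

\begin{proof}
Let $\Pi_\rho$ be the spectral projection of $W$ on $[\lambda-\rho,\lambda+\rho]$. We use the two widths $r=\eta^{1/2}$ and $R=\eta^{1/16}$.

\medskip
\textbf{Step 1: Counting eigenvalues.} The expected spectral distribution of $W$ is within $O(N^{-1/4})$ of the semicircle law in Kolmogorov distance~\cite{Bai}. For a $K$-Lipschitz function $\psi$, Gaussian concentration gives
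\[
\P\bigl(|\Tr\psi(W)-\E\Tr\psi(W)|>u\bigr)\le2e^{-cu^2/K^2};
\]
see~\cite[Section~2.3]{AGZ}. The semicircle law has density at most $1/\pi$, and it gives mass at least $cr^{3/2}$ to $[\lambda-r/2,\lambda+r/2]$. Apply these facts to trapezoidal functions $\psi$, with $K=O(1/r)$ and $u=\eta N$. With probability at least $1-e^{-2\eta N}$,
\begin{equation}\label{eq:ranks}
k:=\rank\Pi_r\ge c\eta^{3/4}N,\qquad\rank\Pi_R\le2RN .
\end{equation}
We condition on eigenvalues for which~\eqref{eq:ranks} holds. The ranges of $\Pi_r$ and $\Pi_R$ are then uniformly distributed subspaces.

\medskip
\textbf{Step 2: Two net arguments.} For a fixed unit vector $w$, the Johnson--Lindenstrauss estimate~\cite[Lemma~5.3.2]{Ver} gives $\|\Pi_rw\|\ge\frac34\sqrt{k/N}$ with probability at least $1-2e^{-ck}$. The unit sphere of $\cU$ has an $\eta$-net of size at most $(3/\eta)^{\eta N}$. So with probability at least $1-e^{-2\eta N}$,
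\begin{equation}\label{eq:JL}
\|\Pi_rw\|\ge c\eta^{3/8}\|w\|\qquad\text{for all }w\in\cU .
\end{equation}

The intersection of $\mathbb S$ with the range of $\Pi_R$ has an $R\sqrt N$-net of size at most $(3/R)^{2RN}$. We may obtain it by applying a uniformly random rotation to a fixed net, so that each of its points is uniform on $\mathbb S$. Since $R\log(3/R)\ll\eta^{1/20}$, the bound~\eqref{eq:levy} shows that with probability at least $1-e^{-2\eta N}$,
\begin{equation}\label{eq:dvo}
\Delta(y)\le\tfrac12\eta^{1/40}+R\qquad\text{for all }y\in\mathbb S\text{ in the range of }\Pi_R .
\end{equation}

\medskip
\textbf{Step 3: Conclusion.} Assume~\eqref{eq:JL} and~\eqref{eq:dvo}. Let $x\in\mathbb S$ and $w\in\cU$ satisfy $\|(\lambda-W)x-w\|\le\eta\sqrt N$. Then
\[
c\eta^{3/8}\|w\|\le\|\Pi_rw\|\le\|\Pi_r(\lambda-W)x\|+\eta\sqrt N\le2\eta^{1/2}\sqrt N .
\]
Hence $\|w\|$ and $\|(\lambda-W)x\|$ are both at most $C\eta^{1/8}\sqrt N=CR^2\sqrt N$. It follows that $\|x-\Pi_Rx\|\le CR\sqrt N$. So $x$ is within $CR\sqrt N$ of a vector $y$ as in~\eqref{eq:dvo}, and $\Delta(x)\le\frac12\eta^{1/40}+CR\le\eta^{1/40}$.
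\end{proof}

\subsubsection{Bernoulli matrices}

Let $X$ be an $N\times N$ symmetric matrix with zero diagonal and $X_{ij}=(\xi_{ij}-p)/\sqrt{Npq}$ for $i<j$, where the $\xi_{ij}$ are independent Bernoulli$(p)$ variables.

\begin{proposition}\label{prop:bern}
Fix $\lambda\in[-2,2]$ and a subspace $\cU\subseteq\R^N$ of dimension at most $\eta^4N$. With probability at least $1-e^{-\eta^6N/2}$ the following holds. If $\|X\|\le4$, then every $x\in\mathbb S$ with
\[
\|x\|_\infty\le\eta^{-4}\qquad\text{and}\qquad\dist\bigl((\lambda-X)x,\cU\bigr)\le\eta^4\sqrt N
\]
satisfies $\Delta(x)\le\eta^{1/40}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A function that detects failure.} We may assume that the set
\[
\Omega=\{x\in\mathbb S:\ \|x\|_\infty\le\eta^{-4},\ \Delta(x)>\eta^{1/40}\}
\]
is nonempty. Take an $\eta^4\sqrt N$-net inside $\Omega$, and another inside the ball of radius $6\sqrt N$ in $\cU$. Let $T$ be the product of the two nets, chosen so that $|T|\le(C\eta^{-4})^{2N}$. Put $\varphi(u)=u^2/(1+u^2)$. For a symmetric matrix $M$ define
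\[
\Psi_{x,w}(M)=\sum_{i=1}^N\varphi\Bigl(\bigl((\lambda-M)x-w\bigr)_i\Bigr),\qquad
\Psi(M)=\min_{(x,w)\in T}\Psi_{x,w}(M).
\]
Suppose that the conclusion fails for $X$ and a vector $x$. Then $\|\lambda-X\|\le6$, so the projection $w$ of $(\lambda-X)x$ on $\cU$ has norm at most $6\sqrt N$. Moving $(x,w)$ to a nearby point of $T$ leaves a residual of norm at most $8\eta^4\sqrt N$. Since $\varphi(u)\le u^2$, it suffices to bound the probability that
\begin{equation}\label{eq:fail}
\Psi(X)\le64\eta^8N .
\end{equation}

\medskip
\textbf{Step 2: The Gaussian case.} Suppose that $\Psi_{x,w}(W)\le\eta^6N$ for some $(x,w)\in T$. Let $J$ be the set of coordinates at which $(\lambda-W)x-w$ exceeds $\eta^2$ in modulus. Each of them contributes at least $\eta^4/2$ to $\Psi_{x,w}(W)$, so $|J|\le2\eta^2N$. Moreover,
\[
\dist\bigl((\lambda-W)x,\ \cU+\R^J\bigr)\le\eta^2\sqrt N,\qquad\dim(\cU+\R^J)\le\eta N .
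\]
As $x\in\Omega$, the conclusion of Lemma~\ref{lem:goe} fails for the subspace $\cU+\R^J$. There are at most $\exp(C\eta^2\log(1/\eta)N)$ choices of $J$. Hence $\P(\Psi(W)\le\eta^6N)\le e^{-\eta N/2}$, and so
\begin{equation}\label{eq:lapW}
\E e^{-\Psi(W)}\le2e^{-\eta^6N}.
\end{equation}

\medskip
\textbf{Step 3: Smoothing.} Let $\beta=\eta^{-7}$ and
\[
Z(M)=\sum_{(x,w)\in T}e^{-\beta\Psi_{x,w}(M)},\qquad F(M)=Z(M)^{1/\beta}.
\]
Then
\begin{equation}\label{eq:soft}
e^{-\Psi}\le F\le|T|^{1/\beta}e^{-\Psi}\le e^{C\eta^7\log(1/\eta)N}e^{-\Psi}.
\end{equation}
Regard $F$ as a function of one entry $u=M_{ij}=M_{ji}$, with the others fixed. At most two coordinates of $(\lambda-M)x-w$ depend on $u$, and they are affine in $u$ with slopes at most $\eta^{-4}$ in modulus. The first three derivatives of $\varphi$ are bounded. Therefore, for $k=1,2,3$, the $k$th derivative of each term of $Z$ is at most $(C\beta\eta^{-4})^k$ times that term in modulus. The same bound then holds for $Z$, and by the chain rule
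\[
|F^{(k)}(u)|\le K^kF(u)\quad(k=1,2,3),\qquad\text{where }K=C\eta^{-11}.
\]
In particular $e^{-K|u|}F(0)\le F(u)\le e^{K|u|}F(0)$, and
\begin{equation}\label{eq:taylor}
\bigl|F(u)-F(0)-F'(0)u-\tfrac12F''(0)u^2\bigr|\le K^3|u|^3e^{K|u|}F(0).
\end{equation}

\medskip
\textbf{Step 4: Replacing the entries.} Take $X$ and $W$ independent, and replace the entries of $X$ by those of $W$ one at a time. At each step we condition on all other entries.

Let $i\ne j$. Both $X_{ij}$ and $W_{ij}$ have mean $0$ and variance $1/N$. We have $|X_{ij}|\le\sqrt2/s$ and $K\le s\le\sqrt N$. So $\E\bigl[|u|^3e^{K|u|}\bigr]\le C/(Ns)$ both for $u=X_{ij}$ and for $u=W_{ij}$. Jensen's inequality gives $\E F(W_{ij})\ge F(0)/e$. Hence~\eqref{eq:taylor} yields the \emph{multiplicative} bound
\[
\E F(X_{ij})\le\Bigl(1+\frac{CK^3}{Ns}\Bigr)\E F(W_{ij}).
\]
On the diagonal, Jensen's inequality gives $F(0)\le e^{K\sqrt{2/N}}\,\E F(W_{ii})$. Multiplying over all entries,
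\[
\E F(X)\le e^{CK^3N/s}\,\E F(W)\le e^{C\eta^{17}N}\,\E F(W).
\]
By Markov's inequality, \eqref{eq:soft} and~\eqref{eq:lapW}, the event~\eqref{eq:fail} has probability at most
\[
2\exp\Bigl(\bigl(64\eta^8+C\eta^{17}+C\eta^7\log(1/\eta)-\eta^6\bigr)N\Bigr)\le e^{-\eta^6N/2}.
\]
This proves the proposition.
\end{proof}

\subsubsection{The normalized Laplacian}

\begin{proof}[ of Theorem~\ref{thm:gauss}]
\textbf{Step 1: The good event.} For $S\subseteq V$ with $|S|\le2\delta n$, put
\[
B=V\setminus S,\qquad N=|B|,\qquad X_S=\sqrt{n/N}\,H_{BB},\qquad \cU_S=A_{BS}\R^S+\R\one\subseteq\R^B .
\]
The matrix $X_S$ is distributed as $X$, and it is independent of $\cU_S$. Also $\dim\cU_S\le2\delta n+1\le\eta^4N$. Apply Proposition~\ref{prop:bern} conditionally on $A_{BS}$, for every such $S$ and every $\lambda\in[-2,2]\cap s^{-1}\mathbb Z$. The number of pairs $(S,\lambda)$ is at most $\exp(C\eta^7\log(1/\eta)n)$. So, with probability at least $1-e^{-\eta^6n/5}$, its conclusion holds for all of them.

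We assume from now on that this is so, that the conclusion of Lemma~\ref{lem:smallball} holds, and that $G\in\Typ$. These events together have probability $1-O(s^{-1/2})$.

\medskip
\textbf{Step 2: Removing the large entries.} Let $G$ be connected, let $f$ be an eigenvector of $\nL_G$ with eigenvalue $1-\mu\ne0$, and let $g=D^{-1/2}f$. Let $t$ be the $\lceil\delta n\rceil$th largest of the numbers $|g(i)|$. By Property~\ref{p:supp}, $t>0$. Let $S$ consist of $\lceil\delta n\rceil$ vertices with the largest values of $|g|$, together with $V\setminus V_0$. By Property~\ref{p:deg}, $|S|\le2\delta n$. We have $\|g_B\|_\infty\le t$, and $\|H_{BB}\|\le3$ by Property~\ref{p:norm}.

The rows of $Ag=\mu Dg$ indexed by $B$ read
\begin{equation}\label{eq:restricted}
(\Lambda-H_{BB})\,g_B=w,\qquad w:=\frac1s\bigl(A_{BS}\,g_S+p\langle\one,g_B\rangle\one\bigr)\in\cU_S,
\end{equation}
where $\Lambda$ is diagonal with entries $(\mu d_i+p)/s$. Since $B\subseteq V_0$, Property~\ref{p:edge} gives a point $\lambda\in[-2,2]\cap s^{-1}\mathbb Z$ with $\|\Lambda-\lambda\|=O(s^{-1/11})$.

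\medskip
\textbf{Step 3: The remaining vector is flat.} By~\eqref{eq:restricted}, $\|w\|\le6\|g_B\|$. Lemma~\ref{lem:smallball}, applied to $y=g_S/t$, gives $\|w\|\ge ct\sqrt{\delta n}$. Hence $g_B\ne0$, and the vector $x=\sqrt N\,g_B/\|g_B\|\in\mathbb S$ satisfies
\[
\|x\|_\infty\le C\delta^{-1/2}\le\eta^{-4}.
\]

\medskip
\textbf{Step 4: Conclusion.} We have $\|X_S-H_{BB}\|=O(\delta)$, so $\|X_S\|\le4$. By~\eqref{eq:restricted}, and because $\eta^4=s^{-2/25}$,
\[
\dist\bigl((\lambda-X_S)x,\ \cU_S\bigr)\le C\bigl(s^{-1/11}+\delta\bigr)\sqrt N\le\eta^4\sqrt N .
\]
Step~1 now gives $\Delta(x)\le\eta^{1/40}$. Put $\sigma=\sqrt{d/N}\,\|g_B\|$. For $i\in B$,
\[
f(i)/\sigma=\sqrt{d_i/d}\;x_i=\bigl(1+O(s^{-1/4})\bigr)x_i .
\]
So $\Delta(f_B/\sigma)\le2\eta^{1/40}$, and the empirical distribution function of $f_B/\sigma$ is uniformly within $\sqrt2\,\eta^{1/80}$ of $\Phi$. Restoring the coordinates in $S$ changes it by at most $2\delta$. Since $\eta^{1/80}=s^{-1/4000}$, this proves~\eqref{eq:gauss}.
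\end{proof}

\appendix

\section{Proofs of the typical properties}\label{app:typical}

In this appendix we prove Theorem~\ref{thm:typical}. Bernstein's inequality gives
\begin{equation}\label{eq:degtail}
\P(i\notin V_0)\le2e^{-s^{3/2}/3},
\end{equation}
and Property~\ref{p:deg} follows by Markov's inequality. Since $e(S)$ has variance at most $ns^2/2$, Bernstein's inequality also shows that Property~\ref{p:disc} fails for a given $S$ with probability at most $2e^{-2n}$. This suffices for a union bound. We turn to the other three properties.

\subsection{The norm of the centered adjacency matrix}

Put $\kappa_i=\sum_jH_{ij}^2$. A direct computation gives
\begin{equation}\label{eq:kappa}
\kappa_i=1+\frac{(d_i-d)(q-p)-p^2}{s^2}\le1+\frac{|d_i-d|}{s^2}.
\end{equation}
The next lemma therefore implies Property~\ref{p:norm}. It is a consequence of the results of Benaych-Georges, Bordenave and Knowles~\cite{BBK}. An inequality of this form also appears in~\cite{ADK}.

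\begin{lemma}\label{lem:nb}
With probability $1-O(1/n)$, for all $x\in\R^n$,
\[
|x^THx|\le(1+s^{-1/10})\sum_i(1+\kappa_i)x_i^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the nonbacktracking matrix of $H$, given by $\mathcal B_{(i,j),(k,l)}=H_{kl}\one\{j=k,\ i\ne l\}$. We use two facts from~\cite{BBK}.
\begin{itemize}
\item (Theorem~2.5.) Suppose that the entries $H_{ij}$, $i\le j$, are independent and centered, with variances at most $1/n$ and $|H_{ij}|\le1/m$, where $1\le m\le n^{1/10}$. Then for $t\ge1$ the spectral radius of $\mathcal B$ is at least $t$ with probability at most $Cn^{3-cm\log t}$.
\item (Lemma~4.1.) A real $t>\max|H_{ij}|$ is an eigenvalue of $\mathcal B$ if and only if the symmetric matrix $P(t)$ is singular, where
\[
P_{ii}(t)=1+\sum_k\frac{H_{ik}^2}{t^2-H_{ik}^2},\qquad P_{ij}(t)=-\frac{tH_{ij}}{t^2-H_{ij}^2}\quad(i\ne j).
\]
\end{itemize}
We have $|H_{ij}|\le1/s$. Take $m=\min(s,n^{1/10})\ge s^{1/5}$ and $t=1+s^{-1/10}$. With probability $1-O(1/n)$, the matrix $P$ is nonsingular on $[t,\infty)$. It tends to $I$ at infinity, so $P(t)$ is positive definite.

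Since $t^2-H_{ij}^2\ge t$, we have $tP_{ii}(t)\le t+\kappa_i$, and $|tP_{ij}(t)+H_{ij}|\le H_{ij}^2/s$ for $i\ne j$. Hence
\[
0\le t\,x^TP(t)x\le\sum_i\bigl(t+\kappa_i+\kappa_i/s\bigr)x_i^2-x^THx .
\]
The same argument applies to $-H$.
\end{proof}

\subsection{The extreme eigenvalues}

When $np$ or $nq$ is of order $\log n$, the degrees are not all close to their mean, and Lemma~\ref{lem:nb} alone does not give Property~\ref{p:edge}. We treat the neighborhoods of the exceptional vertices separately, using the fact that they are trees. The two estimates are then joined by a partition of unity, as in the IMS localization formula for Schr\"odinger operators.

\begin{lemma}\label{lem:sparse}
Suppose that $\log n-\log\log n\le d\le\log^2n$, and let $\eps=d^{-1/20}$. With probability $1-O(1/d)$ the following statements hold.
\begin{enumerate}
\item[(i)] If $G$ has no isolated vertex, then $|x^THx|\le(2+O(\eps))\sum_i(d_i/d)\,x_i^2$ for all $x$.
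\item[(ii)] If $d\ge b_*\log n$, then $\max_id_i\le(2+\eps)d$ and $\|H\|\le2+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $s=(1+O(p))\sqrt d$. The function $h(u)=u\log u-u+1$ satisfies $h(2+\eps)\ge1/b_*+\eps\log2$. So if $d\ge b_*\log n$, Chernoff's bound shows that some degree exceeds $(2+\eps)d$ with probability at most $ne^{-dh(2+\eps)}\le e^{-\eps d/2}$. This proves the first part of (ii).

Put $\omega_i=d_i/d$ in case (i) and $\omega_i=1$ in case (ii), and let $Q(x)=\sum_i\omega_ix_i^2$. In both cases $\|x\|^2\le d\,Q(x)$, and we must show that $|x^THx|\le(2+O(\eps))Q(x)$. Define
\[
L=\{i:|d_i-d|>\eps d\},\qquad L_0=\{i:d_i\le d^{3/4}\}\subseteq L,
\]
and set $R=\lceil1/\eps\rceil$, $m=\lceil8/\eps^2\rceil$ and $\ell=8mR$. Let $U$ be the set of vertices within graph distance $R$ of $L$.

\medskip
\textbf{Step 1: Forbidden configurations.} Fix a set $Y$ of at most $\ell$ vertices, and condition on the edges inside $Y$. The degrees of the vertices of $Y$ are then independent. By Chernoff's bound, each of these vertices lies in $L$ with probability at most $e^{-\eps^2d/4}$, and in $L_0$ with probability at most $\exp(-d+O(d^{3/4}\log d))$.

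The expected number of trees in $G$ with at most $\ell$ vertices, counted with all ways of marking some of their vertices, is at most $ne^{O(\ell\log d)}$. Requiring one further edge on the same vertices multiplies this by at most $\ell^2p$. Now $n\le2de^d$, and both $\ell\log d$ and $d^{3/4}\log d$ are $o(\eps^2d)$. So, with probability $1-O(e^{-\eps^2d/5})$, no connected subgraph with at most $\ell$ vertices contains
\begin{itemize}
\item[(a)] $m$ vertices of $L$, or
\item[(b)] a cycle and a vertex of $L$, or
\item[(c)] a vertex of $L_0$ and another vertex of $L$.
\end{itemize}
The same count gives $\E|U|\le ne^{-\eps^2d/5}$. Hence $|U|\le n/d^4$ with probability $1-O(1/d)$. We assume all of this, as well as the conclusion of Lemma~\ref{lem:nb}.

\medskip
\textbf{Step 2: The components of $G[U]$ are trees.} Consider a component of $G[U]$. Each of its vertices is joined to $L$ by a path of length at most $R$ inside the component. Its vertices in $L$ therefore form a connected graph if we join those at distance at most $2R+1$. If there were $m$ of them, then some $m$ of them would lie in a connected subgraph with at most $3mR$ vertices, which (a) excludes.

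So the component has fewer than $m$ vertices in $L$, and its diameter is at most $m(2R+1)\le3mR$. A shortest cycle in it would have length at most $6mR+1$ and lie within distance $R$ of $L$, which (b) excludes. Thus the component is a tree. By (c), if it contains a vertex of $L_0$, then it contains no other vertex of $L$. We take that vertex as the root if it exists, and choose the root arbitrarily otherwise.

\medskip
\textbf{Step 3: The bound on $U$.} For an edge from a parent $i$ to a child $j$, use
\[
2|x_ix_j|\le\begin{cases}x_i^2/\sqrt d+\sqrt d\,x_j^2&\text{if }j\notin L,\\ x_i^2+x_j^2&\text{if }j\in L.\end{cases}
\]
A component has fewer than $m$ edges of the second kind, and it has none if it meets $L_0$. Summing over the edges, the coefficient of $x_i^2$ is at most
\[
d_i/\sqrt d+\sqrt d\,\one\{i\notin L\}+m\,\one\{i\notin L_0\}.
\]
This is at most $(2+O(\eps))\sqrt d\,\omega_i$. In case (i) we use that $d_i\ge(1-\eps)d$ for $i\notin L$, and that $m\le\eps d^{1/4}\le\eps d_i/\sqrt d$ for $i\notin L_0$. In case (ii) we use that $d_i\le(1+\eps)d$ for $i\notin L$, and that $d_i\le(2+\eps)d$ for all $i$. Therefore, for every $x$,
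\begin{equation}\label{eq:tree}
\frac1s\sum_{i,j\in U}A_{ij}|x_ix_j|\le(2+O(\eps))\,Q(x).
\end{equation}

\medskip
\textbf{Step 4: Gluing.} Let $\theta_i=\frac\pi2\min(\dist(i,L)/R,\,1)$, and put $y_i=x_i\cos\theta_i$ and $z_i=x_i\sin\theta_i$. Then $y$ is supported in $U$, $z$ vanishes on $L$, $Q(x)=Q(y)+Q(z)$, and
\[
x^THx=y^THy+z^THz+\sum_{i,j}H_{ij}x_ix_j\bigl(1-\cos(\theta_i-\theta_j)\bigr).
\]
By Lemma~\ref{lem:nb} and~\eqref{eq:kappa}, $|z^THz|\le(2+O(\eps))Q(z)$.

In the other two terms we use $|H_{ij}|\le(A_{ij}+p)/s$. Only pairs with $i\in U$ or $j\in U$ contribute, so the part coming from $p$ is at most
\[
\frac{Cp}s\sqrt{n|U|}\,\|x\|^2\le\frac C{sd}\|x\|^2\le\frac Cs\,Q(x).
\]
By~\eqref{eq:tree}, the part of $y^THy$ coming from $A$ is at most $(2+O(\eps))Q(y)$. Finally, an edge with $\theta_i\ne\theta_j$ has both ends in $U$ and satisfies $1-\cos(\theta_i-\theta_j)=O(\eps^2)$. By~\eqref{eq:tree} again, these edges contribute $O(\eps^2)Q(x)$. Adding up the bounds proves the lemma.
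\end{proof}

\begin{proof}[ of Property~\ref{p:edge}]
We claim that with probability $1-O(s^{-1/2})$, if $G$ is connected, then
\begin{equation}\label{eq:form}
|x^THx|\le\bigl(2+O(s^{-1/10})\bigr)\,\frac{x^TDx}{d}\quad\text{for all }x,
\qquad\text{and}\qquad\frac p{\min_id_i}\le\frac2d .
\end{equation}
There are three regimes.
\begin{itemize}
\item If $np\le\log^2n$, use Lemma~\ref{lem:sparse}(i) and the inequality $p\le2/d$.
\item If $nq\le\log^2n$, apply Lemma~\ref{lem:sparse}(ii) to the complement of $G$, whose centered and normalized adjacency matrix is $-H$. It gives $\|H\|\le2+O(s^{-1/10})$ and $d_i/d=1+O(\log^2(n)/n)$ for all $i$.
\item Otherwise $s^2\ge\frac12\log^2n$, and $V_0=V$ with probability $1-O(1/n)$ by~\eqref{eq:degtail}. Now use Lemma~\ref{lem:nb} and~\eqref{eq:kappa}.
\end{itemize}
We have $x^TAx\le s\,x^THx$ for $x\perp\one$, and $x^TAx\ge s\,x^THx-p\|x\|^2$ for all $x$. By~\eqref{eq:form} and the Courant--Fischer theorem, both $\mu_2$ and $-\mu_n$ are at most $(2+O(s^{-1/10}))s/d$.
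\end{proof}

\subsection{The support of an eigenvector}

\begin{proof}[ of Property~\ref{p:supp}]
Let $G$ be connected, and let $Ag=\mu Dg$. Suppose that the support $S$ of $g$ has size $k$ with $1\le k\le c_0n$, where $c_0\le1/100$ is a small constant. With $B=V\setminus S$ we have $A_{BS}\,g_S=0$. We show that, with probability $1-O(n^{-0.3})$, this happens for no $S$. Put $\bar p=\min(p,q)$.

\medskip
\textbf{Case 1: $k\bar p\ge1/100$.} Fix $y\in\R^S$ with no zero entry. We claim that a row of $A_{BS}$ is orthogonal to $y$ with probability at most $1-1/200$. Choose $S'\subseteq S$ with $1/100\le|S'|\bar p\le1/2$, and condition on the entries of the row outside $S'$. With probability at least $1/2$, no entry in $S'$ takes the value of probability $\bar p$. With probability at least $1/200$, exactly one does. If the inner product with $y$ vanishes on the first event, then it is nonzero on the second. This proves the claim.

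Now choose a set $B'$ of at most $k$ rows that span the row space of $A_{BS}$. The kernel of $A_{B'S}$ contains a vector with no zero entry. Select one such vector $y$ by a rule that depends only on $A_{B'S}$. All the remaining rows are orthogonal to $y$, and for fixed $S$ and $B'$ they are independent of $y$. So this case has probability at most
\[
\Bigl(\sum_{k\le c_0n}\binom nk\Bigr)^2(1-1/200)^{n/2}\le e^{-cn},
\]
provided $c_0$ is small enough.

\medskip
\textbf{Case 2: $p\le1/2$ and $kp<1/100$.} No vertex of $B$ has exactly one neighbor in $S$. Choose a neighbor of each vertex of $S$, and let $Y$ be the union of $S$ and the chosen vertices. Then $v:=|Y|\le2k$, and every component of $G[Y]$ contains at least two vertices of $S$. So $G[Y]$ has a rooted spanning forest with $j\le k/2$ components.

To count such structures, choose $Y$, then $S$, then the roots, and then a parent for every other vertex. For given $k$ and $v$, their expected number is at most
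\[
4^v\binom nv\max_{j\le k/2}(vp)^{v-j}\le(4ed)^{2k}n^{k/2}.
\]
Independently of the edges inside $Y$, each vertex outside $Y$ has exactly one neighbor in $S$ with probability $kpq^{k-1}\ge0.99kp$. The probability that none of them does is at most $e^{-0.97kd}$. There are at most $2^k$ values of $v$, and $d\ge0.99\log n$. So this case has probability at most
\[
\sum_{k\ge1}\Bigl(2(4ed)^2\sqrt n\,e^{-0.97d}\Bigr)^k=O(n^{-0.3}).
\]

\medskip
\textbf{Case 3: $p>1/2$ and $kq<1/100$.} Suppose that one vertex of $B$ is adjacent to all of $S$, and another is adjacent to all of $S$ except a single vertex $j$. Subtracting the two equations gives $g(j)=0$, a contradiction. For fixed $S$, there is no vertex of the first kind with probability at most $(kq)^{n-k}\le10^{-n}$. There is none of the second kind with probability at most $e^{-0.97knq}\le n^{-2k}$, since $nq\ge b_*\log n$. A union bound over $S$ shows that this case has probability $O(1/n)$.

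\medskip
Since $n^{-0.3}=O(s^{-1/2})$, this proves Property~\ref{p:supp} and completes the proof of Theorem~\ref{thm:typical}.
\end{proof}

\end{document}
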